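\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cEq}{\widetilde{\mathit{cEq}}_T}
\newcommand{\QII}{\mathcal Q^{\parallel}}
\newcommand{\RIIp}{\mathcal R^{\parallel,\mathit{pub}}}
\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\PR}{\mathop{\mathbf{Pr}}}
\newcommand{\I}[2]{\mathbf I[#1:#2]}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Quantum versus classical simultaneity\\ via the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2017 Gavinsky exhibited a partial function $\cEq$ that separates quantum from classical simultaneous message passing (SMP).
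It has a quantum protocol of cost $O((\log n)^2)$ that uses no shared resources, while classical protocols need $\Omega(\sqrt{n/\log n})$ bits even with shared randomness.

This work gives a short, self-contained proof of that theorem, for the same function.
The lower bound comes from estimating the mutual information between the two messages, using the ordinary chain rule and an elementary inequality about a single bit.
The argument needs no error reduction, and it improves the classical bound to $\Omega(\sqrt n)$.
\end{abstract}

\section{Introduction}

Communication complexity is a setting where an exponential advantage of quantum over classical information can be proved unconditionally.
One would like to see this advantage in models that are as weak as possible, and to have proofs that make its cause visible.
This work is about the second goal.

\paragraph{Quantum advantage with simultaneous messages.}
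In the model of \emph{simultaneous message passing (SMP)} Alice holds $X$, Bob holds $Y$, and each sends one message to a \emph{referee}, who sees no input and must output $f(X,Y)$.
We write $\QII$ for the version with quantum messages and no shared resources, and $\RIIp$ for the version with classical messages and shared randomness.

In 1999 Raz~\cite{Raz99} separated quantum from classical two-way communication by a partial function.
In 2001 Buhrman, Cleve, Watrous and de Wolf~\cite{BCWW01} showed that equality is easy for $\QII$; classically it is hard in SMP~\cite{NS96}, but only in the absence of shared randomness.
In 2004 Bar-Yossef, Jayram and Kerenidis~\cite{BJK04} separated $\QII$ from $\RIIp$ by a \emph{relation}.
Separations by partial \emph{functions} were then found for quantum one-way communication~\cite{GKKRW08,KR11} and for quantum SMP with entanglement~\cite{Gav16}.

In 2017 Gavinsky~\cite{Gav19} settled the functional case for $\QII$.
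He defined an explicit partial function $\cEq$ and proved that
\[
\QII(\cEq)\in O\big((\log n)^2\big)
\qquad\text{and}\qquad
\RIIp(\cEq)\in\Omega\big(\sqrt{n/\log n}\big).
\]
His later separations concern a relation~\cite{Gav20}, a total function with two rounds of communication~\cite{Gav26a}, and a total function with a quadratic gap in SMP~\cite{Gav26b}.
They do not imply this theorem, and we know of no other proof of it.

We prove the theorem again, with the lower bound strengthened to $\Omega(\sqrt n)$ (Corollary~\ref{c_both}).

\paragraph{What is borrowed and what is simplified.}
The function and its quantum protocol are Gavinsky's.
So is the plan of the lower bound: reach a sum of products of the players' per-coordinate biases, use a small-bias space to turn biases into information, and use cyclic shifts to decouple the two factors.
We change the execution in two places.
\begin{itemize}
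\item The proof in~\cite{Gav19} reduces the error to $1/\mathrm{poly}(n)$, isolates ``good'' rectangles, analyses each by an ``optimistic chain inequality'' developed for the purpose, and reassembles them by a symmetry lemma.
We bound the mutual information between the messages instead.
The usual chain rule and Claim~\ref{cl_bit} then replace all of these steps.
\item The proof in~\cite{Gav19} uses all cyclic shifts, and conditions on random sets of coordinates in order to make its estimates invariant under them.
Our hard distribution differs from the one used there: the correlated coordinates never wrap around.
The left-to-right order therefore serves both players under every shift.
\end{itemize}
No statement from~\cite{Gav19} is used below.

\section{Preliminaries}

We write bits as $\pm1$.
For $x,y\in\pmo^n$, let $xy$ be the coordinate-wise product and $\langle x,y\rangle=\sum_ix_iy_i$.
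Indices belong to $[n]=\{1,\dots,n\}$ and are reduced modulo $n$.
We write $x_u$ for the restriction of $x$ to $u\subseteq[n]$, and $x_{<i}$ for the coordinates with indices below $i$.
Expectations over a finite set are uniform.

Information is measured in nats; see~\cite{CT06} for its basic properties.
If the coordinates of $Z$ are independent, then for any random variable $C$ the \emph{chain rule} reads
\begin{equation}\label{e_chain}
\I ZC=\sum_i\I{Z_i}{C,Z_{<i}}.
\end{equation}
We will also need two standard inequalities.

\begin{fact}[Pinsker; see~\cite{CT06}]\label{f_pin}
Distributions $\mu$ and $\nu$ give every event probabilities that differ by at most $\sqrt{d_{KL}(\mu\|\nu)/2}$.
\end{fact}

\begin{fact}[bounded differences~\cite{McD89}]\label{f_mcd}
Let $h$ be a function of $m$ independent random variables, such that changing any one of them changes $h$ by at most $d$.
Then $\PR[\,|h-\E h|\ge t\,]\le2e^{-2t^2/(md^2)}$ for all $t>0$.
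\end{fact}

For $s\subseteq[n]$, let $\chi_s(x)=\prod_{i\in s}x_i$.
A set $T\subseteq\pmo^n$ is \emph{$\delta$-biased}~\cite{NN93} if $|\E_{\tau\in T}\chi_s(\tau)|\le\delta$ for all $s\ne\emptyset$.

\begin{definition}[admissible sets]
A set $T\subseteq\pmo^n$ is \emph{admissible} if it is $n^{-1/2}$-biased and $\langle\tau,\tau'\rangle\le n/10$ for all distinct $\tau,\tau'\in T$.
\end{definition}

The sets used in~\cite{Gav19} have bias $O(1/n)$ and pairwise distances $n/2\pm o(n)$, so they are admissible for large $n$.
Their existence is quoted there from~\cite{NN93}.
Since large distance is not part of the definition of small bias, we include a construction; nothing later depends on its details.\footnote{We perturb the powering construction of Alon, Goldreich, H\aa stad and Peralta~\cite{AGHP92} and apply the method of conditional expectations. Small-bias sets that are also error-correcting codes were studied by Shpilka~\cite{Shp05}.}

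\begin{claim}\label{cl_T}
For all sufficiently large $n$, an admissible set of size at most $4n^4$ can be constructed deterministically in time $\mathrm{poly}(n)$.
\end{claim}

\begin{proof}
Let $\mathbb F$ be the field of characteristic $2$ with $n^2\le|\mathbb F|<2n^2$, and let $\lambda(t)=(-1)^{\mathrm{Tr}(t)}$.
This is an additive character, and $\E_{w\in\mathbb F}\lambda(wt)=0$ for $t\ne0$.
Given $a_i,b_i\in\mathbb F$ for $i\in[n]$, let $T$ contain, for each $(v,w)\in\mathbb F^2$, the string
\[
\tau_i=\lambda(wv^i+a_iv+b_iw),\qquad i\in[n].
\]
For $s\ne\emptyset$, the average of $\chi_s(\tau)$ over $w$ vanishes unless $v$ is a root of the non-constant polynomial $\sum_{i\in s}(v^i+b_i)$.
So the bias is at most $n/|\mathbb F|\le1/n$, whatever the $a_i$ and $b_i$ are.

We choose the pairs $(a_k,b_k)$ one at a time.
Let $\Phi_k=\sum\prod_{i\le k}(1+\tau_i\tau'_i/20)$, where the sum is over all $(v,w)\ne(v',w')$ and $\tau,\tau'$ are the corresponding strings.
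Each $\tau_k\tau'_k$ has mean zero over $(a_k,b_k)\in\mathbb F^2$, so exhaustive search finds a pair with $\Phi_k\le\Phi_{k-1}$.
Thus $\Phi_n\le\Phi_0\le16n^8$.
As $1+t\ge e^{t-t^2}$ for $|t|\le1/2$, a pair with $\langle\tau,\tau'\rangle>n/10$ would alone contribute at least $e^{n/200-n/400}$ to $\Phi_n$, which is impossible for large $n$.
In particular, the $|\mathbb F|^2$ strings are distinct.
\end{proof}

\subsection{Communication complexity}

The \emph{cost} of an SMP protocol is the total length of its two messages, in bits or qubits; as usual, the lengths are fixed in advance.
A protocol \emph{solves} a partial function if it is correct with probability at least $2/3$ on every input where the function is defined.
In $\RIIp$ the random string is seen by both players and by the referee.
We write $\QII(f)$ and $\RIIp(f)$ for the least cost of solving $f$ in the respective model.

\subsection{Cyclic gap equality}

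For $j\in[n]$ and $\tau\in T\subseteq\pmo^n$, let
\[
\gamma_{j,\tau}(x,y)=\frac1n\sum_{i=1}^n x_{i-j}\,\tau_i\,y_i
\]
be the correlation between $y$ and the string obtained by shifting $x$ cyclically by $j$ and multiplying it by $\tau$.
Define
\[
\cEq(x,y)=
\begin{cases}
1&\text{if some $\gamma_{j,\tau}(x,y)$ is at least $\frac15$ and none lies in $(\frac1{15},\frac15)$;}\\[2pt]
0&\text{if every $\gamma_{j,\tau}(x,y)$ is at most $\frac1{15}$;}\\[2pt]
\text{undefined}&\text{otherwise.}
\end{cases}
\]
Correlation $\gamma$ means Hamming distance $(1-\gamma)n/2$, so the thresholds correspond to distances $6n/15$ and $7n/15$.
This is exactly the function of~\cite{Gav19}.

\section{Intuition behind the new proof}

A quantum fingerprint can be shifted and negated \emph{after} it has been sent, so one pair of messages lets the referee test every $(j,\tau)$.
Classical players have to choose what to reveal without knowing $j$.
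If each reveals $c$ coordinates, then under a random shift about $c^2/n$ of them line up, which is useless for $c\ll\sqrt n$.
We want to show that arbitrary messages behave in the same way.

\subsection{Towards the lower bound}

On a uniformly random input the messages $A$ and $B$ are independent.
Now plant a correlation by setting $Y_i=\tau_iX_{i-j}$ on a set of coordinates $u$.
Each of $X$ and $Y$ is still uniform, so the referee can notice the change only if $\I AB\in\Omega(1)$.

Expose the planted bits from left to right.
Let $\alpha_i$ be the expectation of $X_{i-j}$ given $A$ and the earlier planted bits, and let $\beta_i$ be the analogous expectation of $Y_i$ given $B$.
The chain rule will give
\[
\I AB\le\sum_{i\in u}\E\big[(X_{i-j}\alpha_i)\cdot(Y_i\beta_i)\big].
\]
Each term is the correlation between \emph{one} function of $X$ and \emph{one} function of $Y$, and a small-bias $\tau$ makes any two such functions almost uncorrelated.
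The means of these functions are, up to a constant factor, at most the amounts of information $p_{i-j}$ and $q_i$ that the messages devote to the respective coordinates.
This leaves roughly $\sum_ip_{i-j}q_i$.
Each of the sequences $p$ and $q$ sums to at most $c$, so the average over $j$ is $O(c^2/n)$.

\section{Solving $\cEq$ with quantum fingerprints}

The protocol is that of~\cite{Gav19}.
It combines the swap test of~\cite{BCWW01} with the reuse of a state after an almost certain measurement~\cite{Aar05}.

\paragraph{Testing one pair $(j,\tau)$.}
Let $\ket{\phi_x}=n^{-1/2}\sum_i\ket i\ket{x_i}$, where $\ket{+1}$ and $\ket{-1}$ form an orthonormal basis of a qubit.
Alice and Bob send $k$ copies of $\ket{\phi_x}$ and $\ket{\phi_y}$, respectively; call the joint state $\psi$.
The unitary $\ket i\ket b\mapsto\ket{i+j}\ket{b\,\tau_{i+j}}$ takes $\ket{\phi_x}$ to a state whose inner product with $\ket{\phi_y}$ is $(1+\gamma_{j,\tau})/2$.
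The swap test, which is the projection onto the symmetric subspace, then passes with probability
\[
\frac12+\frac12\Big(\frac{1+\gamma_{j,\tau}}2\Big)^2\quad
\begin{cases}
\ge0.68&\text{if }\gamma_{j,\tau}\ge1/5;\\
\le0.65&\text{if }\gamma_{j,\tau}\le1/15.
\end{cases}
\]
Asking whether at least $2k/3$ of the $k$ tests pass, and then undoing the unitaries, is a two-outcome projective measurement of $\psi$.
By Fact~\ref{f_mcd}, it tells the two cases apart with error at most $\eps$ for a suitable $k\in O(\log(1/\eps))$.

\paragraph{Testing all pairs.}
The referee performs these $N=n|T|$ measurements in sequence, and answers ``$1$'' if any of them reports $\gamma_{j,\tau}\ge1/5$.
When $\cEq(x,y)$ is defined, each measurement has a correct outcome.
Let $P_1,\dots,P_N$ be the projectors onto these outcomes, so that $\|\psi-P_t\psi\|\le\sqrt\eps$.
Then
\[
\|\psi-P_N\cdots P_1\psi\|\le\sum_{t=1}^N\|P_N\cdots P_{t+1}(\psi-P_t\psi)\|\le N\sqrt\eps .
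\]
For $\eps=(10N)^{-2}$, all the outcomes are correct with probability $\|P_N\cdots P_1\psi\|^2\ge0.81$.
Each fingerprint has $O(\log n)$ qubits, which gives the following.

\begin{corollary}\label{c_up}
For every non-empty $T\subseteq\pmo^n$, we have $\QII(\cEq)\in O\big(\log n\cdot\log(n|T|)\big)$.
\end{corollary}

\section{An information-theoretic interlude}

\subsection{Two opinions about one bit}

Two observations of a bit can carry overlapping information about it.
The second inequality below bounds the overlap by the correlation of the two predictions.\footnote{Its left-hand side is, up to sign, McGill's interaction information~\cite{McG54}. The proof is the usual proof of Gibbs' inequality, applied to the product of the two posteriors.}

\begin{claim}\label{cl_bit}
Let $S$ be uniform on $\pmo$, and let $V$ and $W$ be finite random variables jointly distributed with it.
Put $\alpha=\E[S\mid V]$ and $\beta=\E[S\mid W]$.
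Then
\begin{gather}
\E[S\alpha]=\E[\alpha^2]\le2\,\I SV,\label{e_sq}\\
\I SV+\I SW-\I S{V,W}\le\E[\alpha\beta].\label{e_overlap}
\end{gather}
\end{claim}

\begin{proof}
Given $V$, the bit $S$ takes the value $b$ with probability $(1+b\alpha)/2$.
This gives the equality in~\eqref{e_sq}, and the inequality is Fact~\ref{f_pin} averaged over $V$.
It also gives $\I SV=\E\ln(1+S\alpha)$.
Let $\eta=\E[S\mid V,W]$.
Since $\ln t\le t-1$, the left-hand side of~\eqref{e_overlap} is
\[
\E\ln\frac{(1+S\alpha)(1+S\beta)}{1+S\eta}
\;\le\;\E\frac{(1+S\alpha)(1+S\beta)}{1+S\eta}-1 .
\]
Given $(V,W)$, the probability $(1+b\eta)/2$ of $S=b$ cancels the denominator.
So the conditional expectation of the last fraction is at most\footnote{``At most'' because a value $b$ of probability zero adds a non-negative term to the sum.}
$\frac12\sum_{b=\pm1}(1+b\alpha)(1+b\beta)=1+\alpha\beta$.
\end{proof}

\subsection{Mixing by a small-bias space}

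The next claim is the well-known mixing property of small-bias spaces.

\begin{claim}\label{cl_mix}
Let $T\subseteq\pmo^n$ be $\delta$-biased, $u\subseteq[n]$ and $f,g:\pmo^u\to\mathbb R$.
Then
\[
\E_{\tau\in T}\,\E_{z\in\pmo^u}\big[f(z)\,g(z\tau_u)\big]\le\E[f]\E[g]+\delta\sqrt{\E[f^2]\E[g^2]} .
\]
\end{claim}

\begin{proof}
Write $f=\sum_{s\subseteq u}\hat f(s)\chi_s$, and likewise for $g$.
The left-hand side equals $\sum_s\hat f(s)\hat g(s)\E_\tau\chi_s(\tau)$.
The term $s=\emptyset$ is $\E[f]\E[g]$, and the rest is bounded by Cauchy--Schwarz and Parseval.
\end{proof}

\section{The $\RIIp$-complexity of $\cEq$ -- a short lower bound}

We define two input distributions, check that they have opposite answers, and then show that short messages cannot tell them apart.
Let $\ell=\lceil n/10\rceil$.

\begin{definition}[input distributions]
Let $\mu_0$ be the uniform distribution of $(X,Y)$.
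For $u\subseteq[n]\setminus[\ell]$, $j\in[\ell]$ and $\tau\in T$, let $\mu_{u,j,\tau}$ be obtained from $\mu_0$ by resetting
\[
Y_i=\tau_iX_{i-j}\qquad\text{for all }i\in u .
\]
Let $\mu_1$ be the mixture of the $\mu_{u,j,\tau}$ in which $j$ and $\tau$ are uniform, $u$ contains each $i>\ell$ with probability $1/4$, and all these choices are independent.
\end{definition}

Note that $i-j\ge1$ for $i\in u$, so the planted coordinates do not wrap around.
Note also that each of $X$ and $Y$ is uniform under every $\mu_{u,j,\tau}$.

\subsection{Checking the promise}

\begin{lemma}\label{l_prom}
Let $T$ be admissible, with $|T|\in2^{o(n)}$.
For $b\in\{0,1\}$, an input drawn from $\mu_b$ satisfies $\cEq(X,Y)=b$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Under $\mu_0$, every $\gamma_{j',\tau'}$ has mean $0$.
Under $\mu_1$, with $j$ and $\tau$ fixed, the mean of $\gamma_{j',\tau'}$ is $0$ if $j'\ne j$, and $\frac1{4n}\sum_{i>\ell}\tau_i\tau'_i$ if $j'=j$.
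The latter is $\frac9{40}-o(1)$ when $\tau'=\tau$.
Otherwise it is at most $\frac1{4n}(\frac n{10}+\ell)=\frac1{20}+o(1)$.

In both cases $\gamma_{j',\tau'}$ is a function of at most $3n$ independent bits: those of $X$, those of $Y$ before the resetting, and the indicators of $u$.
Each affects at most two summands, and so changes $\gamma_{j',\tau'}$ by at most $4/n$.
By Fact~\ref{f_mcd} and the union bound, with probability $1-o(1)$ all $n|T|$ correlations are within $\frac1{100}$ of their means.
It remains to note that $\frac9{40}-\frac1{100}>\frac15$ and $\frac1{20}+\frac1{100}<\frac1{15}$.
\end{proof}

\subsection{Short messages are almost independent}

\begin{lemma}\label{l_info}
Let $T$ be $\delta$-biased, and let $A$ and $B$ be functions of $X$ and of $Y$, respectively, each at most $c$ bits long.
Then for every $u\subseteq[n]\setminus[\ell]$,
\[
\E_{j\in[\ell],\,\tau\in T}\ \mathbf I_{\mu_{u,j,\tau}}[A:B]\;\le\;\frac{4c^2}\ell+2\delta c .
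\]
\end{lemma}

\begin{proof}
For uniform $X$ and $Y$, let $p_i=\I{X_i}{A,X_{<i}}$ and $q_i=\I{Y_i}{B,Y_{<i}}$.
By~\eqref{e_chain},
\begin{equation}\label{e_budget}
\sum_ip_i=\I XA\le c\qquad\text{and}\qquad\sum_iq_i=\I YB\le c .
\end{equation}

Fix $j$.
Let $Z=(X_{i-j})_{i\in u}$ and $Z'=(Y_i)_{i\in u}$, both indexed by $u$.
Still for uniform $X$ and $Y$, define for each $i\in u$
\begin{align*}
\alpha_i&=\E[Z_i\mid A,Z_{<i}],& f_i(z)&=\E[Z_i\alpha_i\mid Z=z],\\
\beta_i&=\E[Z'_i\mid B,Z'_{<i}],& g_i(z)&=\E[Z'_i\beta_i\mid Z'=z].
\end{align*}
The first line involves only $X$ and the second only $Y$.
So these formulas hold under every $\mu_{u,j,\tau}$, with functions $f_i$ and $g_i$ that \emph{do not depend on $\tau$}.

By the definition of $f_i$, Jensen's inequality and~\eqref{e_sq}, we have $\E[f_i]=\E[\alpha_i^2]$ and $\E[f_i^2]\le\E[\alpha_i^2]\le2\,\I{Z_i}{A,Z_{<i}}$.
There is no wrap-around, so $Z_{<i}$ is a part of $X_{<i-j}$, and the last mutual information is at most $p_{i-j}$.
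The same reasoning applies to $g_i$.
Thus
\begin{equation}\label{e_mom}
\E[f_i],\ \E[f_i^2]\in[0,2p_{i-j}]
\qquad\text{and}\qquad
\E[g_i],\ \E[g_i^2]\in[0,2q_i].
\end{equation}

Now fix $\tau$ and let $(X,Y)\sim\mu_{u,j,\tau}$.
Then $Z'=Z\tau_u$, and $X$ and $Y$ are independent given $Z$.
In particular, $H(A,B\mid Z)=H(A\mid Z)+H(B\mid Z)$, which rearranges to
\[
\I AB=\I ZA+\I ZB-\I Z{A,B}.
\]
Expand the three terms by~\eqref{e_chain}, and for each $i$ apply~\eqref{e_overlap} with $S=Z_i$, $V=(A,Z_{<i})$ and $W=(B,Z_{<i})$.
Since $\E[Z_i\mid B,Z_{<i}]=\tau_i\beta_i$ and $\tau_i=Z_iZ'_i$, we get
\[
\I AB\le\sum_{i\in u}\E\big[(Z_i\alpha_i)(Z'_i\beta_i)\big]=\sum_{i\in u}\E\big[f_i(Z)\,g_i(Z\tau_u)\big],
\]
where the equality uses the independence of $X$ and $Y$ given $Z$.

Averaging over $\tau$, by Claim~\ref{cl_mix} and~\eqref{e_mom},
\[
\E_{\tau\in T}\ \mathbf I_{\mu_{u,j,\tau}}[A:B]
\le\sum_{i\in u}\Big(4p_{i-j}q_i+2\delta\sqrt{p_{i-j}q_i}\Big)
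\le4\sum_{i\in u}p_{i-j}q_i+2\delta c ,
\]
where the last step is Cauchy--Schwarz and~\eqref{e_budget}.
Finally, \eqref{e_budget} gives $\E_{j\in[\ell]}p_{i-j}\le c/\ell$ for every $i\in u$, so the average over $j$ of $\sum_{i\in u}p_{i-j}q_i$ is at most $c^2/\ell$.
\end{proof}

\begin{corollary}\label{c_low}
Let $T$ be admissible, with $|T|\in2^{o(n)}$.
Then $\RIIp(\cEq)>\sqrt n/25$ for all sufficiently large $n$.
\end{corollary}

\begin{proof}
Suppose that a protocol of cost $c\le\sqrt n/25$ solves $\cEq$.
By Lemma~\ref{l_prom}, its probability of answering ``$1$'' is larger under $\mu_1$ than under $\mu_0$ by at least $\frac13-o(1)$.
Fix all its randomness so that this remains true, and let $A$ and $B$ be the messages.

The distribution of $(A,B)$ under $\mu_0$ is the product of its two marginals under $\mu_{u,j,\tau}$.
So the relative entropy of the latter joint distribution with respect to the former is $\mathbf I_{\mu_{u,j,\tau}}[A:B]$.
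By Fact~\ref{f_pin}, concavity of the square root and Lemma~\ref{l_info},
\[
\frac13-o(1)\;\le\;\E_{u,j,\tau}\sqrt{\tfrac12\,\mathbf I_{\mu_{u,j,\tau}}[A:B]}
\;\le\;\sqrt{\frac{20c^2}n+\frac c{\sqrt n}}\;\le\;\sqrt{0.072}\;<\;0.27 ,
\]
which is false for large $n$.
\end{proof}

\section{Conclusion}

Claim~\ref{cl_T} and Corollaries~\ref{c_up} and~\ref{c_low} give the theorem of~\cite{Gav19}, with a stronger lower bound.

\begin{corollary}\label{c_both}
There are sets $T=T_n\subseteq\pmo^n$, constructible deterministically in time $\mathrm{poly}(n)$, for which
\[
\QII(\cEq)\in O\big((\log n)^2\big)
\qquad\text{and}\qquad
\RIIp(\cEq)\in\Omega\big(\sqrt n\big).
\]
The same bounds hold for every family of admissible sets of polynomial size.
\end{corollary}

\paragraph{Tightness and further questions.}
For $T$ of polynomial size the lower bound is optimal up to a factor of $O(\sqrt{\log n})$.
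Indeed, let the players reveal their bits on two independent, publicly chosen random sets of density $C\sqrt{(\log n)/n}$.
For each $j$, the referee learns the products $x_{i-j}y_i$ on a random set of density $C^2(\log n)/n$.
For a large constant $C$, the Chernoff and union bounds show that with high probability this determines every $\gamma_{j,\tau}$ to within $1/20$.

\begin{question}
Is $\RIIp(\cEq)\in\Omega(\sqrt{n\log n})$ for admissible $T$ of polynomial size?
\end{question}

Our argument relies on neither player seeing the other's message.
This is unavoidable, as $\cEq$ is easy for classical one-way protocols~\cite{Gav19}.
The following question from that paper would therefore need a different function.

\begin{question}
Is there a partial function that is easy for $\QII$ but hard for classical one-way communication?
\end{question}

\end{document}
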